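\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bD}{{\mathbf{D}}}

\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
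\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\newcommand{\RG}{{\mathsf{R}\Gamma}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\ev}{{\mathsf{ev}}}
\newcommand{\opp}{{\mathsf{op}}}
\newcommand{\Se}{{\mathsf{S}}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[On products with a Calabi--Yau factor]{On semiorthogonal decompositions of products with a Calabi--Yau factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct a simply connected Calabi--Yau variety $X$ and a toric Fano variety $Z$ such that
  the derived category of $X\times Z$ has a semiorthogonal decomposition that is not induced
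  from~$Z$. Moreover, we show that for any $X$ with trivial canonical bundle and any $Y$ the
  Hochschild homology of a semiorthogonal component of $X\times Y$ has the form
  $H^\bullet(X,\bC)\otimes V$.
\end{abstract}

\maketitle

\section{Introduction}

The bounded derived category $D^b(X)$ of a smooth projective variety is usually studied by cutting
it along semiorthogonal decompositions. The process stops at the categories that cannot be cut any
further, and these are called indecomposable. The basic example is due to T.~Bridgeland: if $X$ is
connected and its canonical bundle is trivial, then $D^b(X)$ is indecomposable
(see~\cite[Example~3.2]{bridgeland}). The same is known for curves of positive genus and, more
generally, for varieties with globally generated canonical bundle (see~\cite{okawa-curve,ko}).

If indecomposable categories are to serve as building blocks, one would like them to stay in one
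piece in the presence of a second factor. Every decomposition
$D^b(Y)=\langle\cA_1,\ldots,\cA_m\rangle$ gives a decomposition
\begin{equation*}
  D^b(X\times Y)=\langle D^b(X)\otimes\cA_1,\ldots,D^b(X)\otimes\cA_m\rangle,
\end{equation*}
which is said to be \emph{induced from} $Y$ (see~\cite{kuznetsov-bc}). The problem is to find out
for which $X$ there are no other decompositions, whatever $Y$ may be.

The main result in this direction belongs to D.~Pirozhkov (see~\cite{pirozhkov-ssi}). He introduced
the class of noncommutatively stably semiorthogonally indecomposable (NSSI) varieties, showed that
they have the property in question, and proved that every variety with a finite morphism to an
abelian variety is NSSI. This work was later applied to irregular surfaces and to hyperelliptic
varieties (see~\cite{okawa-surface,bdn}). In particular, Bridgeland's theorem survives
multiplication by an arbitrary $Y$ when $X$ is abelian. The argument rests on the invariance of
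semiorthogonal decompositions under $\Pic^0$, so it gives nothing for simply connected Calabi--Yau
varieties. Such a variety need not be NSSI: a K3 surface with a smooth rational curve is not
(see~\cite[Example~2.16]{pirozhkov-ssi}). However, that example involves the curve and not a
product. As far as we know, it has remained open whether all decompositions of $X\times Y$ are
induced from $Y$ for every Calabi--Yau variety $X$.

We show that the answer is negative. The new component is a \emph{phantom}, that is, a nonzero
admissible subcategory with vanishing Hochschild homology and Grothendieck group. Phantoms were
discovered in~\cite{go,bgks}, and the one we use was found by J.~Krah on a rational surface
(see~\cite{krah}).

Let $\bF_1$ denote the blow-up of $\bP^2$ in a point. For $N\geq2$ a general anticanonical divisor
in $(\bF_1)^N$ is a smooth simply connected variety of dimension $2N-1$ with trivial canonical bundle.

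\begin{theorem*}
  Let $Z=(\bF_1)^N$, where $N$ is sufficiently large, and let $X\subset Z$ be a smooth anticanonical
  divisor. Then there are an admissible subcategory $\cP\subset D^b(X\times Z)$, equivalent to
  Krah's phantom, and a line bundle $L$ on $X$ such that
  \begin{equation*}
    \cP\otimes L\subset\cP^\perp.
  \end{equation*}
  In particular, the decomposition $D^b(X\times Z)=\langle\cP^\perp,\cP\rangle$ is not induced
  from~$Z$.
\end{theorem*}

The vanishing of Hochschild homology here is forced. We prove in Proposition~\ref{prop:hh} that for
any $X$ with trivial canonical bundle and any $Y$ the Hochschild homology of an admissible
subcategory of $D^b(X\times Y)$ equals $H^\bullet(X,\bC)\otimes V$ for some subspace
$V\subset H^\bullet(Y,\bC)$.

The restriction of an admissible subcategory to an anticanonical divisor was studied by
N.~Addington and Pirozhkov (see~\cite{addington,pirozhkov-dp}). We restrict along one factor only.
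The functor $D^b(Z\times Z)\to D^b(X\times Z)$ is fully faithful on any subcategory that has no
morphisms to its twist by the canonical bundle of the first factor. The diagonal of a phantom has
this property, because the morphisms in question are dual to Hochschild homology. The difficulty is
to get an admissible subcategory out of it. We glue two copies of the diagonal so that their
Hochschild cohomology cancels. Related uses of gluing, and embeddings into categories with a full
exceptional collection, can be found in the work of D.~Orlov and A.~Efimov
(see~\cite{orlov-gluing,efimov}). The embeddings we need are of a special kind, and we construct
them directly.

All varieties are smooth, projective, connected, and defined over $\bC$. Section~\ref{sec:prelim}
recalls the necessary facts about saturated categories and phantoms. In Section~\ref{sec:cubical} we
embed Krah's phantom into the category of representations of a cube. Section~\ref{sec:main} contains
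the gluing construction, the proof of the theorem, and the statement on Hochschild homology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Saturated categories}

By a \emph{category} we mean a small idempotent complete pretriangulated DG category over $\bC$ or,
equivalently, a small idempotent complete $\bC$-linear stable $\infty$-category. Functors, tensor
products, fiber products, and diagrams are understood in the homotopy sense. We write $\Hom(x,y)$ for
the complex of morphisms and $\Ext^\bullet(x,y)$ for its cohomology. The subcategory generated by a
set of objects is always taken to be closed under direct summands. The derived category of a point is
denoted by $\bD$. An object $x$ is \emph{exceptional} if $\Hom(x,x)\simeq\bC$. In a semiorthogonal
decomposition $\langle\cA,\cB\rangle$ one has $\Hom(\cB,\cA)=0$.

A category is \emph{saturated} if it is smooth and proper. We will use the following standard facts
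about saturated categories $\cC$ and $\cD$ (see~\cite{bk,toen,tv,orlov-gluing}, and
\cite[Section~4]{kl} for the last one).
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
  \item\label{s:tensor} The category $\cC\otimes\cD$ is saturated and generated by the objects
    $c\boxtimes d$, and
    \begin{equation*}
      \Hom(c\boxtimes d,c'\boxtimes d')\simeq\Hom(c,c')\otimes\Hom(d,d').
    \end{equation*}
    Thus, a tensor product of fully faithful functors is fully faithful, and so is the functor
    $-\boxtimes d$ for an exceptional $d$. One has $D^b(X)\otimes D^b(Y)\simeq D^b(X\times Y)$.
  \item\label{s:dual} Put $\cC^\vee=\Fun(\cC,\bD)$. The Yoneda functor $\cC^\opp\to\cC^\vee$ is an
    equivalence, and $\Fun(\cC,\cD)\simeq\cC^\vee\otimes\cD$. The identity functors of $\cC$ and
    $\cC^\vee$ correspond to the same object $\Delta_\cC\in\cC^\vee\otimes\cC$.
  \item\label{s:adj} Every functor $\alpha\colon\cC\to\cD$ has a left adjoint $\alpha^L$ and a right
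    adjoint $\alpha^R$, and $\cC$ has a Serre functor $\Se_\cC$. If $\alpha$ is fully faithful, then
    its image is admissible and $\alpha^R\Se_\cD\alpha\simeq\Se_\cC$. Admissible subcategories of
    $\cC$ are saturated.
  \item\label{s:glue} A category with a semiorthogonal decomposition $\langle\cA,\cB\rangle$ is
    determined up to equivalence by $\cA$, $\cB$, and the bimodule $\Hom(a,b)$, where $a\in\cA$ and
    $b\in\cB$.
\end{enumerate}
An \emph{embedding} is a fully faithful functor. The next lemma holds for linear categories as well
as for arbitrary $\infty$-categories.

\begin{lemma}\label{lm:precomp}
  If a functor $\phi\colon\cC\to\cD$ has a fully faithful left or right adjoint, then for any $\cT$
  the precomposition functor $\phi^*\colon\Fun(\cD,\cT)\to\Fun(\cC,\cT)$ is fully faithful.
\end{lemma}
\begin{proof}
  Assume that $\phi^R$ is fully faithful. The functor $(\phi^R)^*$ is left adjoint to $\phi^*$, and
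  the counit of this adjunction is induced by the isomorphism $\phi\phi^R\to\id$. The other case is
  dual.
\end{proof}

\subsection{Hochschild homology and phantoms}

The Hochschild cohomology and homology of a saturated category satisfy
\begin{equation}\label{eq:hh}
  \HH^\bullet(\cC)=\Ext^\bullet(\id_\cC,\id_\cC),\qquad
  \HH_\bullet(\cC)^*\simeq\Ext^\bullet(\id_\cC,\Se_\cC).
\end{equation}
Both obey the K\"unneth formula and do not change when $\cC$ is replaced by $\cC^\vee$. Hochschild
homology is additive in semiorthogonal decompositions (see~\cite{kuznetsov-hh}).

\begin{theorem}[\cite{krah}]\label{thm:krah}
  The blow-up of $\bP^2$ in ten general points carries an exceptional collection of $13$ line
  bundles that is not full. The orthogonal to this collection is a phantom.
\end{theorem}

Let $x,y$ be homogeneous coordinates on $\bP^1$. For an integer $j\geq0$ let $p_j\in\bP^1$ be the
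point given by the equation $x+jy=0$.

\begin{corollary}\label{cor:krah}
  There are nine distinct points $s_1,\ldots,s_9\in\bP^1\times\bP^1$, each of the form $(p_j,p_l)$,
  such that their blow-up $S$ satisfies the conclusion of Theorem~\ref{thm:krah}.
\end{corollary}
\begin{proof}
  The blow-up of $\bP^1\times\bP^1$ in one point is the blow-up of $\bP^2$ in two, so the theorem
  applies to nine general points. In a smooth projective family the locus where a given collection
  of line bundles is exceptional is Zariski open. The locus where it is also full is open as well,
  being defined by the vanishing of the kernel of the projection onto the orthogonal. In our case the
  first locus is nonempty and the second one is therefore empty. It remains to note that the points
  $p_j$ are Zariski dense in $\bP^1$.
\end{proof}

We fix such a surface $S$ and denote the phantom by $\cQ\subset D^b(S)$. We only use that $\cQ\neq0$
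and $\HH_\bullet(\cQ)=0$. The latter holds since $\dim\HH_\bullet(S)=13$.

\section{Cubical categories}\label{sec:cubical}

\subsection{Definition}

Given a finite simplicial set $K$, let $\bD(K)$ be the category of diagrams $K\to\bD$. A finite poset
$\Pi$ is identified with its nerve, so that $\bD(\Pi)$ is the derived category of representations
of $\Pi$. It is generated by the exceptional objects $P_\pi$, $\pi\in\Pi$, defined by
$\Hom(P_\pi,M)=M(\pi)$. One has $\Hom(P_\pi,P_{\pi'})=\bC$ if $\pi'\leq\pi$, and
$\Hom(P_\pi,P_{\pi'})=0$ otherwise.

\begin{definition}
  Let $\bB_n$ be the category $\bD(\Pi)$ for the poset $\Pi$ of subsets of $\{1,\ldots,n\}$.
  A category is called \emph{cubical} if it is equivalent to some $\bB_n$.
\end{definition}

Put $T_0=P_\varnothing$ and $T_i=P_{\{i\}}$ in $\bB_n$. For distinct $i,j\geq1$ we have
\begin{equation}\label{eq:t}
  \Hom(T_i,T_0)=\bC,\qquad\Hom(T_0,T_i)=\Hom(T_i,T_j)=0.
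\end{equation}

\begin{lemma}\label{lm:cubical}
  The following statements hold.
  \begin{enumerate}[label=\emph{(\roman*)}, ref=(\roman*)]
    \item Tensor products and duals of cubical categories are cubical.
    \item\label{c:hh} If $\cA$ is cubical, then $\HH^\bullet(\cA)=\bC$.
    \item\label{c:poset} For any finite poset $\Pi$ the category $\bD(\Pi)$ embeds into a cubical
      category.
    \item\label{c:f1} The category $\bB_n$ embeds into $D^b((\bF_1)^N)$ for all $N\geq n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $\bB_n\simeq\bB_1^{\otimes n}$ and $\bB_1^\vee\simeq\bB_1$, which gives~(i). The two-term
  bimodule resolution of the path algebra of $\bullet\to\bullet$ computes $\HH^\bullet(\bB_1)$ as the
  cohomology of a surjection $\bC^2\to\bC$, and (ii) follows from the K\"unneth formula. The map
  $\pi\mapsto\{\pi'\mid\pi'\leq\pi\}$ identifies $\Pi$ with a full subposet of the poset of subsets
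  of $\Pi$, and the left Kan extension along it is the embedding in~(iii). Finally, let
  $e\subset\bF_1$ be the exceptional curve. Then $\RG(\cO(e))=\bC$ and $\RG(\cO(-e))=0$, so $\cO$ and
  $\cO(e)$ generate a copy of $\bB_1$. Now (iv) follows from~\ref{s:tensor}.
\end{proof}

\subsection{A simplicial construction}

Let us call a finite simplicial set \emph{regular} if each of its nondegenerate simplices has
pairwise distinct vertices. For such a $K$ let $\Pi_K$ be the poset of nondegenerate simplices ordered
by inclusion. Its nerve is the barycentric subdivision of $K$, and there is the last vertex map
$\lambda\colon\Pi_K\to K$. If $f$ is an edge with source $a$, then $\lambda$ sends the relation $a<f$
to the edge $f$.

\begin{lemma}\label{lm:subdivision}
  If $K$ is regular, then $\lambda^*\colon\bD(K)\to\bD(\Pi_K)$ is fully faithful.
\end{lemma}
\begin{proof}
  If $K$ is the simplex $\{0<\cdots<n\}$, then $\lambda(I)=\max I$ has the fully faithful right
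  adjoint $i\mapsto\{0,\ldots,i\}$, and Lemma~\ref{lm:precomp} applies. In general, $K$ is glued from
  its simplices $\sigma$ along inclusions of boundaries, and $\Pi_K$ is glued from the $\Pi_\sigma$ in
  the same way. Thus, $\lambda^*$ is the limit of the fully faithful functors
  $\bD(\sigma)\to\bD(\Pi_\sigma)$.
\end{proof}

The next step is to express addition of morphisms by commutative triangles, in the spirit of von
Staudt's constructions. Let $G$ be the two-dimensional simplicial set with vertices
$a,b,z,o,a_1,a_2$, edges
\begin{gather*}
  f,g,h\colon a\to b,\qquad i_1,i_2,d\colon a\to z,\qquad u\colon z\to b,\qquad w\colon a\to o,\\
  c_t,n_t\colon a\to a_t,\qquad q_t\colon z\to a_t,\qquad w_t\colon o\to a_t\qquad(t=1,2),
\end{gather*}
and one triangle for each of the relations
\begin{gather*}
  w_tw=n_t,\qquad q_ti_t=c_t,\qquad q_td=c_t\qquad(t=1,2),\\
  q_1i_2=n_1,\qquad q_2i_1=n_2,\qquad ui_1=f,\qquad ui_2=g,\qquad ud=h.
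\end{gather*}
It is regular. Let $K_0\subset G$ be the Kronecker quiver formed by $f$ and $g$. We say that a diagram
$M\in\bD(G)$ is \emph{good} if $M(o)=0$ and the morphisms $M(c_1)$, $M(c_2)$, and
\begin{equation*}
  (M(q_1),M(q_2))\colon M(z)\to M(a_1)\oplus M(a_2)
\end{equation*}
are invertible.

\begin{lemma}\label{lm:addition}
  Restriction to $K_0$ is an equivalence between the full subcategory of good diagrams and
  $\bD(K_0)$. For a good diagram one has $M(h)=M(f)+M(g)$, naturally in $M$.
\end{lemma}
\begin{proof}
  We build $G$ starting from the vertex $a$ and impose each condition as soon as it makes sense. None
  of the following operations changes the resulting category of diagrams.

  First, attach the invertible edges $c_1$ and $c_2$, which identify $M(a_1)$ and $M(a_2)$ with
  $M(a)$. Next, attach the zero object $o$ with the edges $w,w_1,w_2$, and then the compositions
  $n_1,n_2$ with their triangles. Next, attach $z$ with the edges $q_1,q_2$, which identify $M(z)$
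  with the product $M(a)\oplus M(a)$. Finally, attach $i_1$, $i_2$, and $d$, each with the two
  triangles that prescribe its compositions with $q_1$ and $q_2$. By the universal property of the
  product these are contractible choices, and the three morphisms are $(1,0)$, $(0,1)$, and $(1,1)$.

  It remains to attach the vertex $b$, the edge $u$, and the compositions $f,g,h$. Thus, good diagrams
  form the category of triples $(M(a),M(b),M(u))$, where $M(u)$ is an arbitrary morphism
  $M(a)\oplus M(a)\to M(b)$. The components of $M(u)$ are $M(f)$ and $M(g)$, and $M(h)$ is their sum.
\end{proof}

\subsection{Embeddings}

\begin{lemma}\label{lm:line}
  For any $m$ there are a cubical category $\cC$, an embedding $F\colon D^b(\bP^1)\to\cC$, and
  exceptional objects $U_0,\ldots,U_m\in\cC$ such that $F^L(U_j)\simeq\cO_{p_j}$.
\end{lemma}
\begin{proof}
  We identify $D^b(\bP^1)$ with $\bD(K_0)$ by sending $E$ to the pair of maps
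  $\Hom(\cO(1),E)\to\Hom(\cO,E)$ given by $f=x$ and $g=y$. The fiber of $f+jg$ is then
  $\Hom(\cO_{p_j},E)$.

  Put $f_0=f$. Given $K_j$ with an edge $f_j$, let $K_{j+1}$ be obtained by attaching a copy of $G$
  whose edges $f$ and $g$ are glued to $f_j$ and $g$, and let $f_{j+1}$ be the edge $h$ of this copy.
  Then $K_{j+1}$ is regular, and $\bD(K_{j+1})\simeq\bD(K_j)\times_{\bD(K_0)}\bD(G)$. By
  Lemma~\ref{lm:addition} and induction, the diagrams on $K_m$ that are good on every copy of $G$
  form a full subcategory equivalent to $\bD(K_0)$, and on this subcategory $f_j=f+jg$. Composing
  with $\lambda^*$, we get an embedding $F\colon D^b(\bP^1)\to\bD(\Pi_{K_m})$.

  Put $U_j=\Cone(P_{f_j}\to P_a)$. This is a mutation in an exceptional pair, so $U_j$ is
  exceptional. The complex $\Hom(U_j,F(E))$ is the fiber of $f_j$, that is, $\Hom(\cO_{p_j},E)$,
  naturally in $E$. Thus, $F^L(U_j)\simeq\cO_{p_j}$. We conclude by
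  Lemma~\ref{lm:cubical}\ref{c:poset}.
\end{proof}

\begin{proposition}\label{prop:surface}
  The category $D^b(S)$, and therefore $\cQ$, embeds into a cubical category.
\end{proposition}
\begin{proof}
  Let $\pi\colon S\to\bP^1\times\bP^1$ be the blow-up map, let $e_1,\ldots,e_9$ be its exceptional
  curves, and put $E_i=\cO_{e_i}(-1)[1]$. The objects $E_i$ are exceptional and mutually orthogonal,
  and Orlov's blow-up formula (see~\cite{orlov-blowup}) reads
  \begin{equation*}
    D^b(S)=\langle E_1,\ldots,E_9,\ \pi^*D^b(\bP^1\times\bP^1)\rangle.
  \end{equation*}
  The left adjoint of $\pi^*$ is $\pi_*(-\otimes\cO(\sum e_i))$. It sends $E_i$ to
  $\pi_*\cO_{e_i}(-2)[1]\simeq\cO_{s_i}$, so $\Hom(E_i,\pi^*E)\simeq\Hom(\cO_{s_i},E)$.

  Apply Lemma~\ref{lm:line} with $m$ large, and for $s_i=(p_j,p_l)$ put $W_i=U_j\boxtimes U_l$. This
  is an exceptional object of $\cC\otimes\cC$, and $(F\otimes F)^L(W_i)\simeq\cO_{s_i}$. In the
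  cubical category $\cC\otimes\cC\otimes\bB_9$ consider the objects $W_i\boxtimes T_i$ and the image
  of the embedding $E\mapsto(F\otimes F)(E)\boxtimes T_0$. By~\eqref{eq:t} the objects
  $W_i\boxtimes T_i$ are exceptional, mutually orthogonal, and receive no morphisms from this image,
  while
  \begin{equation*}
    \Hom(W_i\boxtimes T_i,(F\otimes F)(E)\boxtimes T_0)\simeq\Hom(\cO_{s_i},E).
  \end{equation*}
  By~\ref{s:glue}, the subcategory they generate together with the image is equivalent to $D^b(S)$.
\end{proof}

\section{Derived category of $X\times Z$}\label{sec:main}

From now on we fix an embedding $\iota\colon\cQ\to\cA$ into a cubical category and put
\begin{equation*}
  \cH=\Fun(\cA,\cA),\qquad\cG=\Fun(\cQ,\cA).
\end{equation*}
By Lemma~\ref{lm:cubical} the category $\cH$ is cubical, and the object $\id_\cA\in\cH$ is
exceptional. The restriction functor $\iota^*\colon\cH\to\cG$ sends $\id_\cA$ to $\iota$. Its left
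and right adjoints are
\begin{equation}\label{eq:kan}
  j_1(\phi)=\phi\circ\iota^R\qquad\text{and}\qquad j_2(\phi)=\phi\circ\iota^L
\end{equation}
respectively, and both are fully faithful by Lemma~\ref{lm:precomp}.

\subsection{Vanishing statements}

Let $\Delta=\Delta_\cG\in\cG^\vee\otimes\cG$, and let $\tau\colon\cG^\vee\to\bD$ be the functor of
evaluation at $\iota$. Under the identification $\cG^\vee\otimes\cG\simeq\Fun(\cG,\cG)$ the functor
$\tau\otimes\id$ is again evaluation at $\iota$. In particular, $(\tau\otimes\id)(\Delta)=\iota$.

\begin{lemma}\label{lm:diagonal}
  One has $\Hom(\Delta,(\Se_{\cG^\vee}\otimes\id)\Delta)=0$, and the map
  $\Hom(\Delta,\Delta)\to\Hom(\iota,\iota)$ induced by $\tau\otimes\id$ is an isomorphism.
\end{lemma}
\begin{proof}
  Since $\cG^\vee\simeq\cQ\otimes\cA^\vee$, the K\"unneth formula gives $\HH_\bullet(\cG^\vee)=0$. The
  first statement follows from~\eqref{eq:hh}, once $\Delta$ is viewed as the identity functor
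  of $\cG^\vee$.

  For the second one consider the maps
  \begin{equation*}
    \HH^\bullet(\cQ)\to\HH^\bullet(\cG)=\Ext^\bullet(\Delta,\Delta)\to\Ext^\bullet(\iota,\iota),
  \end{equation*}
  the first of which comes from the action of $\HH^\bullet(\cQ)$ on the source of a functor
  $\cQ\to\cA$. It is an isomorphism by the K\"unneth formula, as $\HH^\bullet(\cA)=\bC$. The composite
  map applies $\iota$ to an endomorphism of $\id_\cQ$. It is an isomorphism because $\iota$ is fully
  faithful.
\end{proof}

\begin{lemma}\label{lm:b}
  There are a cubical category $\cB$, two embeddings $\beta_1,\beta_2\colon\cG^\vee\to\cB$, and a
  functor $t\colon\cB\to\bD$ with $t\beta_1\simeq t\beta_2\simeq\tau$, such that for all
  $x,y\in\cG^\vee$ one has $\Hom(\beta_2y,\beta_1x)=0$, and $t$ induces an isomorphism
  \begin{equation*}
    \Hom(\beta_1x,\beta_2y)\simeq\Hom(\tau x,\tau y).
  \end{equation*}
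\end{lemma}
\begin{proof}
  By Lemma~\ref{lm:precomp}, precomposition with $\iota^*$ identifies $\cG^\vee$ with a full
  subcategory of $\cH^\vee$. The functor $\tau$ is the restriction of the evaluation at $\id_\cA$. By
  the Yoneda lemma the latter is $\Hom(\Omega,-)$ for the exceptional object
  $\Omega=\Hom(\id_\cA,-)\in\cH^\vee$. The object $\Omega'=\Se_{\cH^\vee}\Omega$ is exceptional too.
  Put $\cB=\cH^\vee\otimes\cH^\vee\otimes\bB_1$ and
  \begin{equation*}
    \beta_1x=x\boxtimes\Omega\boxtimes T_1,\qquad
    \beta_2y=\Omega'\boxtimes y\boxtimes T_0,\qquad
    t=\Hom(\Omega\boxtimes\Omega\boxtimes T_1,-).
  \end{equation*}
  The isomorphisms $t\beta_i\simeq\tau$ and the vanishing follow from~\eqref{eq:t} and from
  $\Hom(\Omega,\Omega')=\bC$. Finally,
  \begin{equation*}
    \Hom(\beta_1x,\beta_2y)\simeq\Hom(x,\Omega')\otimes\Hom(\Omega,y).
  \end{equation*}
  The functor $t$ maps the second factor identically to $\tau y$, and it maps the first one to
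  $(\tau x)^*$ by means of the composition $\Hom(x,\Omega')\otimes\Hom(\Omega,x)\to\Hom(\Omega,\Omega')$.
  This pairing is perfect by Serre duality.
\end{proof}

\begin{proposition}\label{prop:lift}
  Let $\cE$ be a saturated category, and let $\varepsilon_1,\varepsilon_2\colon\cG\otimes\cQ\to\cE$ be
  embeddings such that $\Hom(\varepsilon_2-,\varepsilon_1-)=0$. Then the subcategory of $\cE$ generated
  by the objects $\varepsilon_i(\iota\boxtimes a)$, where $a\in\cQ$ and $i=1,2$, is equivalent to a full
  subcategory $\cS\subset\cB\otimes\cE$ such that
  \begin{equation}\label{eq:vanishing}
    \Hom(\cS,(\Se_\cB\otimes\id)\cS)=0.
  \end{equation}
\end{proposition}
\begin{proof}
  Let $\cS$ be generated by the objects $\Phi_i(a)=(\beta_i\otimes\varepsilon_i)(\Delta\boxtimes a)$.
  The functor $t\otimes\id\colon\cB\otimes\cE\to\cE$ sends $\Phi_i(a)$ to
  $\varepsilon_i(\iota\boxtimes a)$. To see that it is the required equivalence, it is enough to check
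  that the maps
  \begin{equation}\label{eq:lift}
    \Hom(\Phi_i(a),\Phi_j(b))\to\Hom(\varepsilon_i(\iota\boxtimes a),\varepsilon_j(\iota\boxtimes b))
  \end{equation}
  are isomorphisms. If $i=j$, then~\eqref{eq:lift} is the isomorphism of Lemma~\ref{lm:diagonal}
  tensored with $\Hom(a,b)$. If $i=2$ and $j=1$, then both sides vanish. Finally, $t\otimes\id$ induces
  an isomorphism on morphisms from any object in the image of $\beta_1\otimes\varepsilon_1$ to any
  object in the image of $\beta_2\otimes\varepsilon_2$. Indeed, this may be checked on the generators
  $\beta_ix\boxtimes\varepsilon_id$, where it follows from Lemma~\ref{lm:b}.

  Let us prove~\eqref{eq:vanishing}. For $x,y\in\cG^\vee$ and $d,d'\in\cG\otimes\cQ$ Serre duality gives
  \begin{equation*}
    \Hom(\beta_ix\boxtimes\varepsilon_id,\ \Se_\cB\beta_jy\boxtimes\varepsilon_jd')\simeq
    \Hom(\beta_jy,\beta_ix)^*\otimes\Hom(\varepsilon_id,\varepsilon_jd').
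  \end{equation*}
  The first factor vanishes for $i<j$, and the second one for $i>j$. Thus, there are no morphisms from
  $\Phi_i(a)$ to $(\Se_\cB\otimes\id)\Phi_j(b)$ when $i\neq j$. When $i=j$, we get from~\ref{s:adj} that
  \begin{equation*}
    \Hom(\Phi_i(a),(\Se_\cB\otimes\id)\Phi_i(b))\simeq
    \Hom(\Delta,(\Se_{\cG^\vee}\otimes\id)\Delta)\otimes\Hom(a,b),
  \end{equation*}
  which is zero by Lemma~\ref{lm:diagonal}.
\end{proof}

\subsection{Full faithfulness}

The functor $a\mapsto\iota\boxtimes a$ multiplies morphisms by $\HH^\bullet(\cQ)$. We now choose $\cE$
so that the extra morphisms in the two copies of this functor cancel out.

\begin{proposition}\label{prop:cone}
  There are a cubical category $\cE$, embeddings $\varepsilon_1,\varepsilon_2\colon\cG\otimes\cQ\to\cE$
  with $\Hom(\varepsilon_2-,\varepsilon_1-)=0$, and a natural transformation
  \begin{equation*}
    \mu_a\colon\varepsilon_1(\iota\boxtimes a)\to\varepsilon_2(\iota\boxtimes a)
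  \end{equation*}
  such that the functor $\Theta\colon\cQ\to\cE$, $\Theta(a)=\Cone(\mu_a)$, is fully faithful.
\end{proposition}
\begin{proof}
  Put $\cD=\cH\otimes\cA$ and consider the functors
  \begin{equation*}
    \rho\colon\cD\to\cA,\quad\rho(\phi\boxtimes v)=\phi(v),\qquad
    \sigma\colon\cA\to\cD,\quad\sigma(v)=\id_\cA\boxtimes v.
  \end{equation*}
  Then $\rho\sigma\simeq\id$, and $\sigma$ is fully faithful since $\id_\cA$ is exceptional. Let
  $\cL=\cD\times_\cA\cD$ be the category of pairs $(x_1,x_2)$ with an isomorphism
  $\rho x_1\simeq\rho x_2$. Its morphisms are
  \begin{equation}\label{eq:fiber}
    \Hom((x_1,x_2),(y_1,y_2))=\Hom(x_1,y_1)\times_{\Hom(\rho x_1,\rho y_1)}\Hom(x_2,y_2).
  \end{equation}

  \emph{Step 1.} The category $\cL$ embeds into a cubical category.

  Let $\cM$ be the category of triples $(x_1,x_2,v)$ with morphisms $\rho x_1\to v\leftarrow\rho x_2$.
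  It contains $\cL$ as the full subcategory where both morphisms are invertible. The triples
  $(x_1,x_2,0)$ and $(0,0,v)$ form a decomposition $\cM=\langle\cD\times\cD,\cA\rangle$ with the
  gluing bimodule $\Hom(\rho x_1\oplus\rho x_2,v)[-1]$.

  Write $\cD\simeq\cC\otimes\cA$, where $\cC=\cA^\vee\otimes\cA$ is formed by the source of $\phi$ and
  the argument $v$. Then $\rho=\ev\otimes\id$ for the evaluation pairing $\ev\colon\cC\to\bD$. Under the
  equivalence $\cC^\vee\simeq\cH$ the functor $\ev$ corresponds to the exceptional object $\id_\cA$.
  By~\ref{s:dual} and Serre duality, $\ev(c)^*\simeq\Hom(c,W)$ for an exceptional object $W\in\cC$.
  Consider the following three embeddings into $\cC\otimes\cC\otimes\cA\otimes\bB_2$, two of $\cD$ and
  one of $\cA$:
  \begin{gather*}
    c\boxtimes v\mapsto c\boxtimes W\boxtimes v\boxtimes T_1,\qquad
    c\boxtimes v\mapsto W\boxtimes c\boxtimes v\boxtimes T_2,\\
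    v\mapsto W\boxtimes W\boxtimes v\boxtimes T_0[-1].
  \end{gather*}
  By~\eqref{eq:t} the first two images are mutually orthogonal and receive no morphisms from the third.
  The complex of morphisms from either image of $c\boxtimes v$ to the image of $v'$ is
  \begin{equation*}
    \ev(c)^*\otimes\Hom(v,v')[-1]\simeq\Hom(\rho(c\boxtimes v),v')[-1].
  \end{equation*}
  By~\ref{s:glue} the three images generate a copy of $\cM$.

  We define $\cE$ as the tensor product of this cubical category with $\bB_1$, so that $\cE$ contains
  $\cL\otimes\bB_1$.

  \emph{Step 2.} Construction of $\varepsilon_1$, $\varepsilon_2$, and $\mu$.

  The functor $\rho$ is fully faithful on the image of $\sigma$. Hence, by~\eqref{eq:fiber} the functors
  \begin{equation*}
    \gamma_1(x)=(x,\sigma\rho x),\qquad\gamma_2(x)=(\sigma\rho x,x)
  \end{equation*}
  are embeddings of $\cD$ into $\cL$. Using the functors~\eqref{eq:kan}, put
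  \begin{equation*}
    \varepsilon_1(d)=\gamma_1((j_1\otimes\iota)d)\boxtimes T_1,\qquad
    \varepsilon_2(d)=\gamma_2((j_2\otimes\iota)d)\boxtimes T_0.
  \end{equation*}
  These are embeddings, and $\Hom(\varepsilon_2-,\varepsilon_1-)=0$ by~\eqref{eq:t}.

  Let $\kappa_1=j_1(\iota)=\iota\iota^R$ and $\kappa_2=j_2(\iota)=\iota\iota^L$. Let
  $u_1\colon\kappa_1\to\id_\cA$ be the counit and $u_2\colon\id_\cA\to\kappa_2$ the unit. Both are
  invertible on the objects $\iota a$, so
  \begin{equation*}
    \gamma_1(\kappa_1\boxtimes\iota a)\simeq(\kappa_1\boxtimes\iota a,\ \id_\cA\boxtimes\iota a),\qquad
    \gamma_2(\kappa_2\boxtimes\iota a)\simeq(\id_\cA\boxtimes\iota a,\ \kappa_2\boxtimes\iota a),
  \end{equation*}
  where the isomorphisms $\rho x_1\simeq\rho x_2$ are given by $u_1$ and $u_2$ respectively. The pair
  $(u_1\boxtimes\id,u_2\boxtimes\id)$ is a morphism from the first object to the second one, natural
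  in $a$. Indeed, both compositions to be compared in $\cA$ are $u_2u_1$. We define $\mu_a$ as the
  product of this morphism with the canonical morphism $T_1\to T_0$.

  \emph{Step 3.} The functor $\Theta$ is fully faithful.

  Fix $a,b\in\cQ$ and put
  \begin{equation*}
    H=\Ext^\bullet(a,b),\qquad
    H_{ij}=\Ext^\bullet(\varepsilon_i(\iota\boxtimes a),\varepsilon_j(\iota\boxtimes b)).
  \end{equation*}
  As there are no morphisms from the image of $\varepsilon_2$ to the image of $\varepsilon_1$, we have
  a long exact sequence
  \begin{equation}\label{eq:les}
    \cdots\to\Ext^\bullet(\Theta a,\Theta b)\to H_{11}\oplus H_{22}\xrightarrow{\ \delta\ }H_{12}\to\cdots,
  \end{equation}
  where $\delta(x,y)=\mu_bx-y\mu_a$.

  We have $H_{ii}=\Ext^\bullet(\kappa_i\boxtimes\iota a,\kappa_i\boxtimes\iota b)$. The functor
  $\kappa_i\boxtimes\iota(-)$ induces a map $\psi_i\colon H\to H_{ii}$. The functor $\rho$, together
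  with $u_i$, induces a map $r_i\colon H_{ii}\to H$, and $r_i\psi_i=\id$. Thus,
  $H_{ii}=\psi_i(H)\oplus N_i$, where $N_i$ is the kernel of $r_i$.

  The morphisms $u_1$ and $u_2$ are also the values at $\id_\cA$ of the counit $j_1\iota^*\to\id$ and
  the unit $\id\to j_2\iota^*$. Since $j_1$ and $j_2$ are fully faithful, composition with $u_1$ and
  $u_2$ gives isomorphisms
  \begin{equation*}
    H_{11}\simeq\Ext^\bullet(\kappa_1\boxtimes\iota a,\ \id_\cA\boxtimes\iota b),\qquad
    H_{22}\simeq\Ext^\bullet(\id_\cA\boxtimes\iota a,\ \kappa_2\boxtimes\iota b).
  \end{equation*}
  They identify the maps to $H$ in the fiber product~\eqref{eq:fiber} with $r_1$ and $r_2$. As these
  are surjective,
  \begin{equation*}
    H_{12}\simeq\{(x,y)\in H_{11}\oplus H_{22}\mid r_1x=r_2y\}\simeq H\oplus N_1\oplus N_2.
  \end{equation*}
  The second component of the morphism $\gamma_1(x)$ is $\sigma\iota(r_1x)$, and the first component of
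  $\gamma_2(y)$ is $\sigma\iota(r_2y)$. In the above terms we therefore have
  \begin{equation*}
    \mu_bx=(x,\psi_2r_1x),\qquad y\mu_a=(\psi_1r_2y,y).
  \end{equation*}
  That is, for $h,h'\in H$ and $n_i\in N_i$,
  \begin{equation*}
    \delta(\psi_1h+n_1,\ \psi_2h'+n_2)=(h-h',\ n_1,\ -n_2).
  \end{equation*}
  So $\delta$ is surjective, and its kernel consists of the pairs $(\psi_1h,\psi_2h)$. By~\eqref{eq:les}
  this kernel is $\Ext^\bullet(\Theta a,\Theta b)$, and $(\psi_1h,\psi_2h)$ is precisely the image of
  $\Theta(h)$. Thus, $\Theta$ induces an isomorphism $H\to\Ext^\bullet(\Theta a,\Theta b)$.
\end{proof}

Combining Propositions~\ref{prop:lift} and~\ref{prop:cone}, we get the following.

\begin{corollary}\label{cor:main}
  There are cubical categories $\cB$ and $\cE$ and a full subcategory $\cP_0\subset\cB\otimes\cE$,
  equivalent to $\cQ$, such that $\Hom(\cP_0,(\Se_\cB\otimes\id)\cP_0)=0$.
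\end{corollary}

\subsection{Proof of the theorem}

By Lemma~\ref{lm:cubical}\ref{c:f1} there is an $N_0$ such that both $\cB$ and $\cE$ embed into the
derived category of $Z_0=(\bF_1)^{N_0}$. Let $N>N_0$ and write $Z=(\bF_1)^N=Z_1\times Z_0$. We embed
$\cB$ into $D^b(Z_0)$ and $\cE$ into $D^b(Z)$, and so regard $\cP_0$ as a subcategory of
$D^b(Z_0\times Z)$. Up to a shift, the Serre functor of $Z_0$ is the twist by $\omega_{Z_0}$. Hence,
Corollary~\ref{cor:main} and~\ref{s:adj} show that
\begin{equation}\label{eq:omega}
  \Hom(p,p'\otimes\omega_{Z_0})=0\qquad\text{for all }p,p'\in\cP_0.
\end{equation}

Let $q\colon Z\times Z=Z_1\times Z_0\times Z\to Z_0\times Z$ be the projection, and let
$i\colon X\times Z\to Z\times Z$ be the inclusion. The ideal sheaf of $X\times Z$ is
$\omega_{Z_1}\boxtimes\omega_{Z_0}\boxtimes\cO_Z$. By adjunction and the K\"unneth formula, for every
line bundle $M$ on $Z_1$ there is an exact triangle
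\begin{multline*}
  \RG(M\otimes\omega_{Z_1})\otimes\Hom(p,p'\otimes\omega_{Z_0})\to\RG(M)\otimes\Hom(p,p')\\
  \to\Hom(i^*q^*p,\ i^*q^*p'\otimes M).
\end{multline*}
Its first term vanishes by~\eqref{eq:omega}, so
\begin{equation}\label{eq:final}
  \Hom(i^*q^*p,\ i^*q^*p'\otimes M)\simeq\RG(M)\otimes\Hom(p,p').
\end{equation}

Taking $M=\cO$, we see that $i^*q^*$ is fully faithful on $\cP_0$. Its image
$\cP\subset D^b(X\times Z)$ is equivalent to $\cQ$, and it is admissible by~\ref{s:adj}. Now take for
$M$ the pullback of $\cO(-e)$ from one of the factors of $Z_1$, and let $L$ be the pullback of $M$
to $X$. Since $\RG(M)=0$, the isomorphism~\eqref{eq:final} shows that $\cP\otimes L\subset\cP^\perp$.
As $\cP\neq0$, this subcategory is not preserved by the twist by $L$, while every component of a
decomposition induced from $Z$ is. \qed

\subsection{Hochschild homology}

For a variety $X$ we identify $\HH_\bullet(X)$ with $H^\bullet(X,\bC)$ by means of the
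Hochschild--Kostant--Rosenberg isomorphism twisted by the square root of the Todd class. This
identification sends $\HH_k$ to $\bigoplus_{p-q=k}H^{p,q}$ and respects the K\"unneth formula.
By~\cite[Theorem~1.2]{ms}, it turns the action of a Fourier--Mukai functor into the cohomological
Fourier--Mukai transform, which is defined over $\bQ$.

\begin{proposition}\label{prop:hh}
  Let $X$ be a variety with trivial canonical bundle, let $Y$ be any variety, and let
  $\cT\subset D^b(X\times Y)$ be an admissible subcategory. Then
  \begin{equation*}
    \HH_\bullet(\cT)=H^\bullet(X,\bC)\otimes V
  \end{equation*}
  for a subspace $V\subset H^\bullet(Y,\bC)$. In particular, if $\cT\otimes L\subset\cT^\perp$ for a line
  bundle $L$ on $X$, then $\HH_\bullet(\cT)=0$.
\end{proposition}
\begin{proof}
  Let $U=\HH_\bullet(\cT)\subset H^\bullet(X,\bC)\otimes H^\bullet(Y,\bC)$, and let $\Lambda$ be the
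  algebra of linear operators $\xi$ on $H^\bullet(X,\bC)$ such that $\xi\otimes\id$ preserves $U$. The
  subspace $U$ is the image of the projection onto $\cT$, so it is defined over $\bQ$. Hence, $\Lambda$
  is closed under complex conjugation. Hochschild cochains restrict to a full subcategory compatibly
  with the cap product. Hence, $\Lambda$ contains the action of the algebra $R=\HH^\bullet(X)$.

  Put $n=\dim X$. Since $\omega_X$ is trivial, $\HH_\bullet(X)$ is a free $R$-module generated by a
  volume form $\eta\in H^{n,0}$. By Serre duality on $X\times X$, the space $R^{2n}$ is
  one-dimensional, and the pairings $R^k\otimes R^{2n-k}\to R^{2n}$ are perfect. For degree reasons a
  generator $\theta$ of $R^{2n}$ maps $H^{n,0}$ isomorphically onto $H^{0,n}$ and kills the other Hodge
  components. Its conjugate $\bar\theta\in\Lambda$ is thus of the form $\bar\theta(v)=\ell(v)\eta$,
  where $\ell$ is a nonzero functional that factors through the projection onto $H^{0,n}$. For
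  $r,r'\in R$ the algebra $\Lambda$ contains the operator
  \begin{equation*}
    r\bar\theta r'\colon v\mapsto\ell(r'v)\,r\eta.
  \end{equation*}
  Every vector is of the form $r\eta$, and every functional is of the form $\ell(r'-)$ because the
  pairings are perfect. Thus, $\Lambda=\End H^\bullet(X,\bC)$, which proves the first statement.

  It follows that the twist by $L$ preserves $U$. If $\cT\otimes L\subset\cT^\perp$, then
  $U\subset\HH_\bullet(\cT)\cap\HH_\bullet(\cT^\perp)=0$.
\end{proof}

Our construction needs the Calabi--Yau factor to have large dimension, and it leaves the following
open.

\begin{question}
  Are there a K3 surface $X$ and a variety $Y$ such that $D^b(X\times Y)$ has a semiorthogonal
  decomposition that is not induced from $Y$?
\end{question}

\end{document}
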